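\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\hc}{\hat C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cR}{\mathcal R}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\LL}{{L^2(L^2)}}
\newcommand{\LoL}{{L^\infty(L^2)}}
\newcommand{\LLo}{{L^2(L^\infty)}}
\newcommand{\LoLo}{{L^\infty(L^\infty)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Stability of 2D Taylor-Couette flow via an averaging lemma]
{Nonlinear stability of 2D Taylor-Couette flow in the exterior disk via an averaging lemma}
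\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Te Li, Ping Zhang and Yibin Zhang that the 2D Taylor-Couette flow outside a disk is asymptotically stable under perturbations of size $|\nu B|^{\frac12}$. Here the viscosity $\nu$ is small compared with the rotation coefficient $|B|$. Enhanced dissipation and inviscid damping are both deduced from one elementary inequality for the inviscid transport equation, which treats the initial data as part of the source. The solution is then obtained by a contraction argument. The proof needs no derivative of the initial vorticity, and its nonzero modes may decay more slowly, by one power of $r$, than in the original theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega=\{x\in\R^2:|x|>1\}$. The velocity $V$ and pressure $\Pi$ of an incompressible fluid of viscosity $\nu>0$ in $\Omega$ obey
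\begin{equation}\label{NS}
\pa_tV-\nu\Delta V+V\cdot\nabla V+\nabla\Pi=0,\qquad \operatorname{div}V=0.
\end{equation}
For all real $A$ and $B$, the Taylor-Couette (TC) flow $V^\star=(Ar+B/r)\mathbf e_\theta$ is a steady solution. Our subject is its stability for $\nu\ll|B|$, under perturbations $U=V-V^\star$ whose normal component and vorticity vanish on $\pa\Omega$. The closest earlier results are the following.
\begin{itemize}
\item In a bounded annulus, An, He and Li \cite{AHL} proved stability and exponential enhanced dissipation for perturbations of size $|\nu B|^{\frac12}$. Their bounds degenerate as the outer radius grows.
\item In $\Omega$ the shear vanishes at infinity. Li, Zhang and Zhang \cite{LZZ1} obtained linear decay that is polynomial in $\nu^{\frac13}|kB|^{\frac23}t/r^2$, and showed that exponential weights fail for the forced problem.
\item In \cite{LZZ2} the same authors proved nonlinear stability in $\Omega$ for perturbations of size $|\nu B|^{\frac12}$, with a logarithmic space-time weight.
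\end{itemize}
We reprove the last result under a weaker hypothesis. No estimate is taken from these papers. Apart from basic functional analysis, the only outside tool is J.-L.~Lions' existence theorem for linear parabolic equations, which is recalled in Section \ref{S2}.

\subsection{The perturbation equation}
Let $W=\operatorname{curl}U$ and $U=\nabla^\perp\varPhi$, with $\varPhi=0$ on $\pa\Omega$. Then
\begin{equation}\label{vort}
\pa_tW-\nu\Delta W+\Big(A+\frac B{r^2}\Big)\pa_\theta W+U\cdot\nabla W=0,\qquad
\Delta\varPhi=W,\qquad W|_{\pa\Omega}=0 .
\end{equation}
As in \cite{LZZ2}, let $w_k,\varphi_k,u^r_k,u^\theta_k$ be the $k$-th Fourier coefficients in $\theta$ of $W,\varPhi,U^r,U^\theta$, multiplied by $r^{\frac12}e^{ikAt}$. For $k\in\Z$ they satisfy
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\pa_tw_k-\nu\Big(\pa_r^2-\frac{k^2-\frac14}{r^2}\Big)w_k+\frac{ikB}{r^2}w_k
=i\sum_{\ell+j=k}\Big[\ell r^{-\frac12}\pa_r\big(r^{-1}\varphi_\ell w_j\big)-kr^{-\frac32}u^\theta_\ell w_j\Big],\\
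&\Big(\pa_r^2-\frac{k^2-\frac14}{r^2}\Big)\varphi_k=w_k,\qquad
u^r_k=-\frac{ik}r\varphi_k,\qquad u^\theta_k=r^{\frac12}\pa_r\big(r^{-\frac12}\varphi_k\big),\\
&w_k|_{r=1}=\varphi_k|_{r=1}=0,\qquad u_k^r,\,u_k^\theta\in L^2_r:=L^2((1,\infty);dr).
\end{aligned}\right.
\end{equation}

The proofs are carried out in the variables
\begin{equation}\label{change}
y=\log r,\qquad s=\nu t,\qquad \beta=B/\nu,\qquad
w_k=\nu r^{\frac12}\om_k,\qquad \varphi_k=\nu r^{\frac12}\phi_k .
\end{equation}
A prime denotes $\pa_y$, and we keep writing $r$ for $e^y$. Since $u_k^\theta=\nu r^{-\frac12}\phi_k'$, the system \eqref{sys} becomes
\begin{equation}\label{logsys}
L_k\om_k=P_k'-ikQ_k,\qquad \phi_k''-k^2\phi_k=r^2\om_k,\qquad \om_k|_{y=0}=\phi_k|_{y=0}=0,
\end{equation}
with $\phi_k',\,k\phi_k\in L^2((0,\infty);dy)$, where
\begin{equation}\label{PQ}
L_k=r^2\pa_s-\pa_y^2+k^2+ik\beta,\qquad
P_k=\sum_{\ell+j=k}i\ell\,\phi_\ell\,\om_j,\qquad Q_k=\sum_{\ell+j=k}\phi_\ell'\,\om_j .
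\end{equation}

\subsection{Key ideas}
The proof in \cite{LZZ2} rests on a family of viscous resolvent estimates, starting from one in \cite{LZZ1}. The stream function is estimated through its Green's kernel, in several cases and regions. The homogeneous problem needs a second argument, with an approximate solution, a dyadic decomposition and bounds for its derivative. We replace these steps by three observations.
\begin{itemize}
\item[(1)] \emph{Viscosity can be treated as a source.} The energy identity bounds $g''-k^2g$ in $L^2(H^{-1})$. So it suffices to study the transport equation $r^2\pa_sg+ibg=H$. After a damping term $\gamma g$ is added to both sides, its resolvent is multiplication by an explicit function.
\item[(2)] \emph{One inequality gives both decay mechanisms.} Lemma \ref{avg} bounds $g$ in a negative Sobolev norm with a free frequency parameter $m$. The value $m=|k|$ gives inviscid damping, and $m=|k\beta|^{\frac13}$ gives enhanced dissipation.
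\item[(3)] \emph{Initial data are also a source.} We continue $g$ to $s<0$ by $e^{(\gamma-ib)s/r^2}g(0)$. This creates a source whose size is exactly the initial energy, so the homogeneous problem needs no separate treatment.
\end{itemize}

Lemma \ref{avg} is a velocity averaging lemma, with $y$ in the role of the velocity, and its method belongs to kinetic theory. Splitting according to the size of the symbol goes back to Golse, Lions, Perthame and Sentis \cite{GLPS}, and to DiPerna and Lions \cite{DL} for sources containing derivatives. The added damping term is used by Perthame and Souganidis \cite{PS} and by Bouchut \cite{Bo}, who combines it with regularity in the velocity. Albritton, Beekie and Novack \cite{ABN} derived enhanced dissipation for shear flows from the energy estimate and an $H^{-1}$ bound on the transport term, using H\"ormander's method. For Couette flow in a channel, estimates like Proposition \ref{visc} were proved by Chen, Li, Wei and Zhang \cite{CLWZ} with resolvents, and by Bedrossian, He, Iyer and Wang \cite{BHIW} with hypocoercivity and a singular integral operator. The variable $\log r$ occurs in the eigenfunction expansion of \cite{AHL}. The weight, the energy functional and the general form of the nonlinear estimate are those of \cite{LZZ2}.

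\subsection{Main theorems}
Fix $0<\ve<2$ and a large constant $\hc$. For $k\ne0$ set
\[
\kappa_k=\nu^{\frac13}|kB|^{\frac23},\qquad \mu_k=\max(\nu k^2,\kappa_k),\qquad \La_k=\log(\hc r^2+\kappa_kt).
\]
With $L^p_T=L^p((0,T);dt)$, let $\mathcal E(T)=E_0(T)+100\sum_{k\neq0}E_k(T)$, where
\begin{align*}
E_0(T)&=\|rw_0\|_{L^\infty_T(L^2_r)}+\|u^\theta_0\|_{L^\infty_T(L^2_r)}+\nu^{\frac12}\|w_0\|_{L^2_T(L^2_r)},\\
E_k(T)&=\|r^{1+\ve}\La_kw_k\|_{L^\infty_T(L^2_r)}+\mu_k^{\frac12}\|r^{\ve}\La_kw_k\|_{L^2_T(L^2_r)}\\
&\quad+|k||B|^{\frac12}\Big(\|r^{\ve-1}\La_k\pa_r\varphi_k\|_{L^2_T(L^2_r)}+|k|\|r^{\ve-2}\La_k\varphi_k\|_{L^2_T(L^2_r)}\Big).
\end{align*}
A \emph{solution} on $[0,T]$ is a distributional solution of \eqref{sys} such that $\mathcal E(T)<\infty$ and each $w_k$ lies in $C([0,T];L^2_r)\cap L^2_T(H^1_0(1,\infty))$. Lemma \ref{bil} shows that the series in \eqref{sys} then converge.

\begin{theorem}\label{thm1}
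There is an absolute constant $\beta_0$, and for each $0<\ve<2$ there are positive constants $c_\ve,C_\ve,\hc_\ve$ depending only on $\ve$, with the following property. Suppose that $|B|\ge\beta_0\nu$, $\hc\ge\hc_\ve$ and
\begin{equation}\label{small}
\mathcal M_*(0):=\|rw_0(0)\|_{L^2_r}+\|u^\theta_0(0)\|_{L^2_r}
+\sum_{k\ne0}\|r^{1+\ve}\La_k(0)w_k(0)\|_{L^2_r}\le c_\ve|\nu B|^{\frac12}.
\end{equation}
Then \eqref{sys} has a unique global solution, and
\[
\mathcal E(T)\le C_\ve\,\mathcal M_*(0)\qquad\text{for all }T>0 .
\]
\end{theorem}

\begin{theorem}\label{thm2}
Let the initial perturbation be real valued and satisfy the hypotheses of Theorem \ref{thm1}. Then
\[
\|r^{1+\ve}w_k(t)\|_{L^2_r}\le\frac{C_\ve\,\mathcal M_*(0)}{\log(\hc+\kappa_kt)}\quad(k\neq0,\ t>0),
\qquad\lim_{t\to\infty}t^{\frac12}\|w_0(t)\|_{L^2_r}=0 .
\]
\end{theorem}

We make two comments on these statements.

\smallskip
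\noindent(a) \textbf{Comparison with \cite{LZZ2}.} Theorems 1.3 and 1.4 of \cite{LZZ2} are the same statements with $\mathcal M_*(0)$ replaced by a larger quantity $\mathcal M(0)$, in which the mode $k\neq0$ contributes
\[
\|r^{2+\ve}\La_k(0)w_k(0)\|_{L^2_r}+\|r^{3+\ve}\La_k(0)\pa_rw_k(0)\|_{L^2_r}.
\]
They therefore follow from Theorems \ref{thm1} and \ref{thm2}. The condition $|B|\geq\beta_0\nu$ is the standing assumption $\nu\ll|B|$ of that paper. The condition printed there as $C_\ve\ge\hc_\ve$ is read as $\hc\ge\hc_\ve$, which is what its proof uses. For Couette flow on $\mathbb T\times\R$, stability at size $\nu^{\frac12}$ without derivatives across the streamlines is due to Masmoudi and Zhao \cite{MZ}.

\smallskip
\noindent(b) \textbf{Other weights.} The proof of Theorem \ref{thm1} uses $\La_k$ only through Lemma \ref{weights}. It is remarked in \cite{LZZ2} that polynomial weights of sufficiently small degree are also allowed. We check after Lemma \ref{weights} that Theorem \ref{thm1} holds with $\La_k=(\hc+\kappa_kt/r^2)^\delta$ for every $0<\delta<\ve/2$, with constants that also depend on $\delta$.

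\smallskip
The paper is arranged as follows.
\begin{itemize}
\item Section \ref{S2} solves the linear equations and estimates the zero mode.
\item Section \ref{S3} proves the averaging lemma.
\item Section \ref{S4} deduces the estimates for the nonzero modes, first without and then with the weight.
\item Section \ref{S5} proves the two theorems. The appendices contain three elementary lemmas.
\end{itemize}

\subsection{Notations}
We write $\|\cdot\|$ for the norm of $L^2=L^2((0,\infty);dy)$. The bracket $\langle\cdot,\cdot\rangle$ is its inner product, and also the pairing of $H^{-1}$ with $H^1_0$. For $m\ge1$,
\[
\|g\|_{H^1_m}^2=\|g'\|^2+m^2\|g\|^2,\qquad
\|f\|_{H^{-1}_m}=\sup\big\{|\langle f,\psi\rangle|:\ \psi\in C_c^\infty(0,\infty),\ \|\psi\|_{H^1_m}\le1\big\}.
\]
The second norm decreases as $m$ increases. We put $S=\nu T<\infty$, abbreviate $L^p((0,S);X)$ to $L^p(X)$, and let
\[
\cY=\big\{g:\ rg\in C([0,S];L^2),\ g\in L^2(H^1_0)\big\}.
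\]
The constant $C$ and the constants implied by $\lesssim$ and $\approx$ are absolute. Any other dependence is shown by a subscript. In particular, no constant depends on $S$. We always assume that $\beta\ne0$ and $\log\hc\ge4/(2-\ve)$.

Set $\rho_0=r$, and for $k\ne0$
\[
\rho_k=r^{1+\ve}\La_k,\qquad a_k=r^{-2}\rho_k,\qquad n_k=\max\big(|k|,|k\beta|^{\frac13}\big).
\]
Note that $\La_k=\log(\hc r^2+|k\beta|^{\frac23}s)$ and $\mu_k=\nu n_k^2$. Define
\begin{equation}\label{ek}
\begin{aligned}
e_0(\om_0)&=\|r\rho_0\om_0\|_\LoL+\|\rho_0\om_0\|_\LL+\|\phi_0'\|_\LoL,\\
e_k(\om_k)&=\|r\rho_k\om_k\|_\LoL+n_k\|\rho_k\om_k\|_\LL+|k||\beta|^{\frac12}\|a_k\phi_k\|_{L^2(H^1_{|k|})}\quad(k\ne0).
\end{aligned}
\end{equation}
For $k\neq0$, $\phi_k$ always denotes the $H^1_0$ solution of $\phi_k''-k^2\phi_k=r^2\om_k$. For $k=0$, $\phi_0'$ is the unique antiderivative of $r^2\om_0$ in $L^2$; its existence is part of the condition $e_0<\infty$.

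By \eqref{change} we have $\|r^\alpha w_k\|_{L^2_r}=\nu\|r^{\alpha+1}\om_k\|$ and $\pa_r\varphi_k=\nu r^{-\frac12}(\phi_k'+\frac12\phi_k)$. Also $|a_k'|\le a_k$ by Lemma \ref{weights}. Hence
\begin{equation}\label{dict}
E_k(T)\approx\nu\,e_k(\om_k)\quad(k\in\Z),\qquad
\mathcal M_*(0)=\nu\,\mathfrak m,\quad
\mathfrak m:=\|\phi_0'(0)\|+\sum_{k\in\Z}\|r\rho_k(0)\om_k(0)\| .
\end{equation}
Here and below an argument $(0)$ refers to the initial time.

\section{Basic energy estimates}\label{S2}

We use the following theorem of J.-L.~Lions \cite[Chapter XVIII]{DaL}. Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable Hilbert spaces. Let $\mathcal A(s):\mathcal V\to\mathcal V'$ be weakly measurable and uniformly bounded, and suppose that $\Re\langle\mathcal A(s)g,g\rangle\ge c\|g\|_{\mathcal V}^2-\lambda\|g\|_{\mathcal H}^2$ for some $c>0$ and $\lambda\in\R$. Then, for initial data in $\mathcal H$ and $f\in L^2(\mathcal V')$, the equation $\dot g+\mathcal Ag=f$ has a unique solution with $g\in L^2(\mathcal V)$ and $\dot g\in L^2(\mathcal V')$. Every function with this regularity belongs to $C([0,S];\mathcal H)$ and satisfies $\frac d{ds}\|g\|^2_{\mathcal H}=2\Re\langle\dot g,g\rangle$.

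\begin{lemma}\label{solv}
Let $k\in\Z$. Every $g\in\cY$ with $L_kg\in L^2(H^{-1})$ satisfies
\begin{equation}\label{energy}
\frac12\frac d{ds}\|rg\|^2+\|g'\|^2+k^2\|g\|^2=\Re\langle L_kg,g\rangle .
\end{equation}
Let $\rho(s,y)\ge1$ be smooth, with $p=\rho'/\rho$ and $q=r^2\pa_s\rho/\rho$ bounded. If $r\rho(0)\om^\ini\in L^2$ and $\rho F\in L^2(H^{-1})$, then the problem $L_k\om=F$, $\om(0)=\om^\ini$ has exactly one solution in $\cY$. Moreover $g=\rho\om$ belongs to $\cY$, and
\begin{equation}\label{conj}
L_kg=\rho F+\cR g,\qquad \cR g:=(q+p^2)g-(pg)'-pg' .
\end{equation}
\end{lemma}

\begin{proof}
Take $\mathcal H=\{g:rg\in L^2\}$ and $\mathcal V=H^1_0\cap\mathcal H$. Test functions are dense in $\mathcal V$, so $\mathcal V'$ is a space of distributions containing $H^{-1}$. The embedding $\mathcal H\to\mathcal V'$ is $g\mapsto r^2g$, so $\dot g=r^2\pa_sg$. This gives \eqref{energy}, and \eqref{energy} gives uniqueness.

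For $g=\rho\om$ we have $\rho\om''=(\pa_y-p)^2g$ and $\rho r^2\pa_s\om=r^2\pa_sg-qg$. Thus $L_k\om=F$ is equivalent to \eqref{conj}. The operator $\mathcal A=-\pa_y^2+k^2+ik\beta-\cR$ satisfies the hypotheses of Lions' theorem, because $\Re\langle\cR g,g\rangle=\langle(q+p^2)g,g\rangle$ and $\|g\|\le\|rg\|$. So \eqref{conj} has a solution $g\in\cY$ with $g(0)=\rho(0)\om^\ini$, and $\om=g/\rho$ is in $\cY$ as well.
\end{proof}

\begin{proposition}\label{zero}
Let $v^\ini\in H^1$ and $rP\in\LL$. The problem $L_0\om=P'$, $r^2\om(0)=(v^\ini)'$ has a unique solution in $\cY$. The functions $r\rho_0\om$ and $\phi_0'$ belong to $C([0,S];L^2)$, and
\[
e_0(\om)+\|\om'\|_\LL\lesssim\|v^\ini\|+\|(v^\ini)'\|+\|rP\|_\LL+\|P\|_{L^1(L^2)} .
\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{solv} with $\rho=r$, so that $p=1$, $q=0$ and $\rho F=(rP)'-rP$. Let $g=r\om$ and
\[
v(s)=v^\ini+\int_0^s(\om'+P)\,d\tilde s\ \in C([0,S];L^2).
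\]
The equation gives $v'=r^2\om$, so $v=\phi_0'$. Since $\om(s)\in H^1_0$ for almost every $s$, we have $\langle\om',v\rangle=-\|g\|^2$. Using also \eqref{energy} and \eqref{conj}, we find
\begin{align*}
\frac12\frac d{ds}\|v\|^2+\|g\|^2&=\Re\langle P,v\rangle,\\
\frac12\frac d{ds}\|rg\|^2+\|g'\|^2&=\|g\|^2-\Re\langle rP,g'+g\rangle .
\end{align*}
The first identity gives $\|v\|_\LoL+\|g\|_\LL\lesssim\|v^\ini\|+\|P\|_{L^1(L^2)}$. The second gives
\[
\|rg\|_\LoL+\|g'\|_\LL\lesssim\|(v^\ini)'\|+\|g\|_\LL+\|rP\|_\LL.
\]
Since $|\om'|\le|g'|+|g|$, the proposition follows.
\end{proof}

\section{An averaging lemma for the inviscid equation}\label{S3}

This is the only place where the rotation is used.

\begin{lemma}\label{avg}
Let $b\in\R\setminus\{0\}$, $\gamma>0$ and $1\le m\le N$, with $|b|\le\gamma N$. Suppose that $rg\in C([0,S];L^2)$ and
\[
r^2\pa_sg+ibg=H\in L^2(H^{-1}).
\]
Then
\begin{equation}\label{avgineq}
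m|b|\,\|g\|^2_{L^2(H^{-1}_m)}\lesssim\|rg(0)\|^2+\gamma\|g\|_\LL^2+\frac{N^2}\gamma\|H\|^2_{L^2(H^{-1}_N)} .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1.} Extension in time.

Extend $g$ continuously to all $s\in\R$ by
\[
g(s)=e^{(\gamma-ib)s/r^2}g(0)\quad(s<0),\qquad g(s)=e^{-(\gamma+ib)(s-S)/r^2}g(S)\quad(s>S).
\]
The integrals of $\|g\|^2$ over these two half-lines are $\|rg(0)\|^2/(2\gamma)$ and $\|rg(S)\|^2/(2\gamma)$. In particular $g\in L^2(\R;L^2)$. The distribution
\[
G=r^2\pa_sg+(\gamma+ib)g
\]
equals $2\gamma g$ for $s<0$, equals $H+\gamma g$ for $0<s<S$, and vanishes for $s>S$. By continuity of $g$, it has no mass at $s=0$ or $s=S$. Since $\|g\|_{H_N^{-1}}\le\|g\|/N$,
\begin{equation}\label{G}
\frac{N^2}{\gamma}\|G\|^2_{L^2(\R;H^{-1}_N)}\le2\Big(\|rg(0)\|^2+\gamma\|g\|_\LL^2+\frac{N^2}\gamma\|H\|^2_{L^2(H^{-1}_N)}\Big).
\end{equation}
Take the Fourier transform in $s$. For almost every frequency $\tau$,
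\[
\hat g(\tau)=h\,\hat G(\tau),\qquad\text{where}\quad h=\frac1{\gamma+i\zeta},\quad\zeta(y)=b+\tau e^{2y}.
\]

\noindent\textbf{Step 2.} A bound for the multiplier, uniform in $\tau$.

The function $\zeta$ is monotone, and $\zeta'=2(\zeta-b)$. On the set $I=\{y>0:|\zeta|\le|b|/2\}$ we thus have $|\zeta'|\ge|b|$, and so
\[
\int_I|h|^2\,dy\le\frac1{|b|}\int_\R\frac{d\zeta}{\gamma^2+\zeta^2}=\frac\pi{\gamma|b|}.
\]
Outside $I$ we have $|h|^{-2}\ge2\gamma|\zeta|\ge\gamma|b|$. For $\psi\in C_c^\infty(0,\infty)$ it follows from \eqref{sob} that
\[
\|h\psi\|^2\le\frac{\pi\|\psi\|_{L^\infty}^2+\|\psi\|^2}{\gamma|b|}\lesssim\frac{\|\psi\|_{H^1_m}^2}{\gamma m|b|}.
\]
Next, $|\zeta h|\le1$ and $|h|\le1/\gamma$ give
\[
|h'|=2|\zeta-b||h|^2\le2\big(1+|b|/\gamma\big)|h|\le4N|h|.
\]
Since $m|b|\le\gamma N^2$, we conclude that
\[
\|\bar h\psi\|_{H^1_N}^2\lesssim\gamma^{-2}\|\psi'\|^2+N^2\|h\psi\|^2\lesssim\frac{N^2}{\gamma m|b|}\|\psi\|^2_{H^1_m}.
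\]
Now $\langle\hat g,\psi\rangle=\langle\hat G,\bar h\psi\rangle$, and therefore
\[
m|b|\,\|\hat g(\tau)\|_{H^{-1}_m}^2\lesssim\frac{N^2}\gamma\|\hat G(\tau)\|^2_{H^{-1}_N}.
\]
Integrate in $\tau$. Plancherel's theorem and \eqref{G} give \eqref{avgineq}.
\end{proof}

\section{Space-time estimates in the nonzero modes}\label{S4}

In this section $k\ne0$, $b=k\beta$ and $n=n_k$. Thus $|k|\le n$ and $|b|\le n^3$, and at least one of these is an equality.

\subsection{Estimates without the weight}

\begin{proposition}\label{visc}
If $g\in\cY$ and $L_kg=f\in L^2(H^{-1})$, then
\begin{equation}\label{viscineq}
\|rg\|_\LoL+\|g\|_{L^2(H^1_n)}+|k||\beta|^{\frac12}\|g\|_{L^2(H^{-1}_{|k|})}\lesssim\|rg(0)\|+\|f\|_{L^2(H^{-1}_n)} .
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
D=\|rg(0)\|^2+\|f\|_{L^2(H^{-1}_n)}^2+\|f\|_{L^2(H^{-1}_n)}\|g\|_{L^2(H^1_n)}<\infty .
\]
The energy identity \eqref{energy} gives
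\begin{equation}\label{en}
\|rg\|_\LoL^2+\|g\|^2_{L^2(H^1_{|k|})}\lesssim D .
\end{equation}
Write the equation as $r^2\pa_sg+ibg=H$, with $H=f+g''-k^2g$. Since $\|g''-k^2g\|_{H^{-1}_n}\le\|g\|_{H^1_{|k|}}$, we have $\|H\|^2_{L^2(H^{-1}_n)}\lesssim D$. For $0<\eta\le1$, apply Lemma \ref{avg} with $\gamma=\eta n^2$ and $N=n/\eta$. This is allowed because $\gamma N=n^3\ge|b|$. We obtain
\begin{equation}\label{key}
m|b|\,\|g\|^2_{L^2(H^{-1}_m)}\lesssim\eta\,n^2\|g\|_\LL^2+\eta^{-3}D\qquad\text{for }1\le m\le n .
\end{equation}

We first deduce the enhanced dissipation estimate
\begin{equation}\label{ed}
n^2\|g\|_\LL^2\lesssim D .
\end{equation}
If $n=|k|$, it is part of \eqref{en}. Otherwise $|b|=n^3$. Then \eqref{interp}, \eqref{en} and \eqref{key} with $m=n$ give
\[
n^2\|g\|_\LL^2\le\|g'\|_\LL^2+n^4\|g\|^2_{L^2(H^{-1}_n)}\lesssim\eta\,n^2\|g\|_\LL^2+\eta^{-3}D,
\]
and \eqref{ed} follows on taking $\eta$ to be a small absolute constant.

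Next, \eqref{key} with $m=|k|$ and $\eta=1$, together with \eqref{ed}, gives the inviscid damping estimate
\[
k^2|\beta|\,\|g\|^2_{L^2(H^{-1}_{|k|})}\lesssim D.
\]
So the square of the left side of \eqref{viscineq} is at most $CD$. Young's inequality absorbs the factor $\|g\|_{L^2(H^1_n)}$ in $D$.
\end{proof}

\subsection{Estimates with the weight}

\begin{proposition}\label{nonzero}
Let $|\beta|$ and $\hc$ exceed a sufficiently large absolute constant. Suppose that $r\rho_k(0)\om^\ini\in L^2$ and $\rho_kP,\,\rho_kQ\in\LL$. The problem $L_k\om=P'-ikQ$, $\om(0)=\om^\ini$ has a unique solution in $\cY$. The function $r\rho_k\om$ belongs to $C([0,S];L^2)$, and
\begin{equation}\label{nonzeroineq}
e_k(\om)+\|\om'\|_\LL\lesssim_\ve\|r\rho_k(0)\om^\ini\|+\|\rho_kP\|_\LL+\frac{|k|}{n_k}\|\rho_kQ\|_\LL .
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma \ref{solv} with $\rho=\rho_k$ and $F=P'-ikQ$, and let $g=\rho\om$. By Lemma \ref{weights}, $|p|\le3$ and $|q|\le n^2/\hc$. Since $\rho F=(\rho P)'-p\rho P-ik\rho Q$, the inequalities \eqref{dual} give
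\[
\|\rho F\|_{H^{-1}_n}\le4\|\rho P\|+\frac{|k|}n\|\rho Q\|,\qquad
\|\cR g\|_{H^{-1}_n}\le\Big(\frac1{\hc}+\frac{15}n\Big)\|g\|_{H^1_n}.
\]
Now apply Proposition \ref{visc} to \eqref{conj}. Since $n\ge|\beta|^{\frac13}$, the contribution of $\cR g$ is absorbed when $|\beta|$ and $\hc$ are large. Thus the left side of \eqref{viscineq} is at most $C$ times the right side of \eqref{nonzeroineq}.

Finally $|\om'|\le|g'|+3|g|$, and Lemma \ref{ell} with $a=a_k$ and $Z=r^2\om$ gives $\|a_k\phi_k\|_{H^1_{|k|}}\lesssim_\ve\|g\|_{H^{-1}_{|k|}}$. This proves \eqref{nonzeroineq}.
\end{proof}

\section{Proof of Theorem \ref{thm1} and Theorem \ref{thm2}}\label{S5}

Let $\cX_S$ be the Banach space of sequences $\om=(\om_k)_{k\in\Z}$ with
\[
\|\om\|_{\cX_S}=\sum_{k\in\Z}e_k(\om_k)<\infty .
\]
By \eqref{dict}, $\mathcal E(T)\approx\nu\|\om\|_{\cX_S}$. For $\om,\tilde\om\in\cX_S$, let $\phi_\ell$ be the stream functions of $\om$, and set
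\[
P_k(\om,\tilde\om)=\sum_{\ell+j=k}i\ell\,\phi_\ell\,\tilde\om_j,\qquad
Q_k(\om,\tilde\om)=\sum_{\ell+j=k}\phi'_\ell\,\tilde\om_j .
\]

\begin{lemma}\label{bil}
Write $e_\ell=e_\ell(\om_\ell)$, $\tilde e_j=e_j(\tilde\om_j)$ and $\Sigma_k=|\beta|^{-\frac12}\sum_{\ell+j=k}e_\ell\tilde e_j$. Then
\begin{align*}
\|\rho_0P_0\|_\LL+\|P_0\|_{L^1(L^2)}&\lesssim_\ve\Sigma_0,\\
\|\rho_kP_k\|_\LL+\frac{|k|}{n_k}\|\rho_kQ_k\|_\LL&\lesssim_\ve\Sigma_k\qquad(k\ne0),
\end{align*}
and the series converge absolutely in these norms.
\end{lemma}

\begin{proof}
By \eqref{ek}, \eqref{sob} and Lemma \ref{ell} with $a=a_\ell$,
\begin{equation}\label{vel1}
|\ell||\beta|^{\frac12}\|a_\ell\phi_\ell\|_\LLo+n_\ell\|a_\ell\phi_\ell'\|_\LLo\lesssim_\ve e_\ell\qquad(\ell\ne0).
\end{equation}
We also have
\begin{equation}\label{vel2}
\|\phi_\ell'\|_\LoLo+\|\ell\phi_\ell\|_\LoLo\lesssim e_\ell\qquad(\ell\in\Z).
\end{equation}
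For $\ell\neq0$ this is Lemma \ref{ell} with $a=1$, since $r^2\le r\rho_\ell$. For $\ell=0$ it is \eqref{sob} applied to $\phi_0'$.

Let $k=\ell+j$. Then $|k|\le2\max(|\ell|,|j|)$, so Lemma \ref{weights} gives
\begin{equation}\label{prod}
\rho_k\le2\max(\rho_\ell,\rho_j)\le2r^{-1}\rho_\ell\rho_j=2a_\ell\cdot r\rho_j\qquad(\ell\ne0).
\end{equation}
Only $\ell\ne0$ contributes to $P_k$, and $a_\ell\rho_j\ge1$. Hence
\begin{align*}
&\|\rho_k\ell\phi_\ell\tilde\om_j\|_\LL+\|\ell\phi_\ell\tilde\om_j\|_{L^1(L^2)}\\
&\qquad\le|\ell|\|a_\ell\phi_\ell\|_\LLo\big(2\|r\rho_j\tilde\om_j\|_\LoL+\|\rho_j\tilde\om_j\|_\LL\big)
\lesssim_\ve|\beta|^{-\frac12}e_\ell\tilde e_j .
\end{align*}
This proves all the bounds for $P_k$.

For $Q_k$ with $k\neq0$, we put the factor of higher frequency in $L^2$ in time. If $|j|\ge|\ell|$, then $j\ne0$ and $\rho_k\le2\rho_j$, so \eqref{vel2} gives
\[
\|\rho_k\phi_\ell'\tilde\om_j\|_\LL\le2\|\phi_\ell'\|_\LoLo\|\rho_j\tilde\om_j\|_\LL\lesssim n_j^{-1}e_\ell\tilde e_j .
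\]
If $|\ell|>|j|$, then \eqref{prod} and \eqref{vel1} give
\[
\|\rho_k\phi_\ell'\tilde\om_j\|_\LL\le2\|a_\ell\phi_\ell'\|_\LLo\|r\rho_j\tilde\om_j\|_\LoL\lesssim_\ve n_\ell^{-1}e_\ell\tilde e_j .
\]
In both cases we gain the factor $n_d^{-1}$, where $d=\max(|\ell|,|j|)\ge|k|/2$. By definition $n_k^4\ge k^2|\beta|$ and $n_d^4\ge d^2|\beta|$. Therefore
\[
\frac{|k|}{n_kn_d}\le\frac{|k|}{|k|^{\frac12}d^{\frac12}|\beta|^{\frac12}}\le\sqrt2\,|\beta|^{-\frac12},
\]
and summing over $\ell+j=k$ completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
Choose $\beta_0$ and $\hc_\ve\ge e^{4/(2-\ve)}$ so that Proposition \ref{nonzero} applies, and fix $S>0$. Let $\om^{\rm lin}$ solve $L_k\om^{\rm lin}_k=0$ with the given initial data. Let $\mathcal B(\om,\tilde\om)$ solve
\[
L_k\mathcal B_k=P_k(\om,\tilde\om)'-ikQ_k(\om,\tilde\om),\qquad\mathcal B_k(0)=0 .
\]
In both cases each mode is taken in $\cY$. Sum Propositions \ref{zero} and \ref{nonzero} over $k$ and use Lemma \ref{bil}. This gives a constant $C_1\geq1$, depending only on $\ve$, such that
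\begin{equation}\label{fp}
\|\om^{\rm lin}\|_{\cX_S}\le C_1\mathfrak m,\qquad
\|\mathcal B(\om,\tilde\om)\|_{\cX_S}\le K\|\om\|_{\cX_S}\|\tilde\om\|_{\cX_S},\qquad K:=C_1|\beta|^{-\frac12}.
\end{equation}
By uniqueness for the linear problems, the solutions of \eqref{sys} on $[0,T]$ correspond exactly to the fixed points in $\cX_S$ of the map
\[
\om\mapsto\om^{\rm lin}+\mathcal B(\om,\om).
\]

Take $c_\ve=1/(8C_1^2)$. By \eqref{dict}, the hypothesis \eqref{small} says that $\mathfrak m\le c_\ve|\beta|^{\frac12}$, that is, $C_1\mathfrak m\le1/(8K)$. By \eqref{fp}, the map sends the closed ball of radius $1/(4K)$ into itself, and has Lipschitz constant at most $\frac12$ there. Its fixed point satisfies $\|\om\|_{\cX_S}\le C_1\mathfrak m+\frac14\|\om\|_{\cX_S}$. Hence $\|\om\|_{\cX_S}\le2C_1\mathfrak m$, and \eqref{dict} gives $\mathcal E(T)\le C_\ve\mathcal M_*(0)$.

Let $\tilde\om\in\cX_S$ be any fixed point, and put $x(s)=\|\tilde\om\|_{\cX_s}$ for $0<s\le S$. By the continuity assertions of the two propositions and dominated convergence in $k$, the function $x$ is continuous and $x(0+)=\mathfrak m<1/(4K)$. By \eqref{fp} on $[0,s]$ we have $x\le1/(8K)+Kx^2$, which excludes the value $x=1/(4K)$. So $\tilde\om$ lies in the ball, and $\tilde\om=\om$. In particular the solutions for different $S$ agree, and they define a unique global solution.
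\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}}]
We argue as in \cite{LZZ2}. The first assertion follows from $\La_k\ge\log(\hc+\kappa_kt)$.

By uniqueness, the symmetry $w_{-k}=\overline{w_k}$ persists, so $W$ and $U$ are real. Propositions \ref{zero} and \ref{nonzero} and Lemma \ref{bil} show that $W\in C([0,T];L^2(\Omega))\cap L^2_T(H^1_0(\Omega))$, and \eqref{vel2} shows that $U$ is bounded. In the frame rotating with angular velocity $A$, equation \eqref{vort} is thus a heat equation with the bounded, divergence free drift $Br^{-1}\mathbf e_\theta+U$. Testing it with $W$ shows that $\|W(t)\|_{L^2(\Omega)}$ is nonincreasing. Theorem \ref{thm1} gives $W\in L^2((0,\infty);L^2(\Omega))$. Consequently
\[
t\|w_0(t)\|_{L^2_r}^2\le t\|W(t)\|^2_{L^2(\Omega)}\le2\int_{t/2}^t\|W(\tilde t)\|^2_{L^2(\Omega)}\,d\tilde t\longrightarrow0\qquad\text{as }t\to\infty.\qedhere
\]
\end{proof}

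\appendix

\section{Elementary inequalities}

\begin{lemma}
Let $m\ge1$. Then
\begin{align}
\|f'\|_{H^{-1}_m}\le\|f\|,\qquad\|f\|_{H^{-1}_m}&\le m^{-1}\|f\| &&(f\in L^2),\label{dual}\\
\|f\|_{L^\infty}^2&\le m^{-1}\|f\|^2_{H^1_m} &&(f\in H^1),\label{sob}\\
m^2\|f\|^2&\le\|f'\|^2+m^4\|f\|^2_{H^{-1}_m} &&(f\in H^1_0).\label{interp}
\end{align}
\end{lemma}

\begin{proof}
The bounds \eqref{dual} follow from the Cauchy-Schwarz inequality. For \eqref{sob}, use $|f(y)|^2\le2\int_y^\infty|f||f'|\le2\|f\|\|f'\|$. For \eqref{interp}, subtract $m^2\|f\|^2$ from both ends of
\[
2m^2\|f\|^2\le2m^2\|f\|_{H^1_m}\|f\|_{H^{-1}_m}\le\|f\|_{H^1_m}^2+m^4\|f\|_{H^{-1}_m}^2.\qedhere
\]
\end{proof}

\section{Properties of the weights and of the stream function}

\begin{lemma}\label{weights}
We have $\rho_k\ge r$ for all $k$, and $\rho_k\le2\rho_j$ whenever $|k|\le2|j|$. There is $\sigma<1$, depending only on $\ve$, such that for $k\ne0$
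\[
\Big|\frac{a_k'}{a_k}\Big|=\Big|\frac{\rho_k'}{\rho_k}-2\Big|\le\sigma,\qquad
0\le\frac{r^2\pa_s\rho_k}{\rho_k}\le\frac{n_k^2}{\hc}.
\]
\end{lemma}

\begin{proof}
We have $\La_k\ge\log\hc\ge1$. If $0<|k|\le2|j|$, then $\La_k\le\La_j+\log2\le2\La_j$. Together with $\rho_0=r$, this proves the first two claims. Differentiation gives
\[
0\le\La_k'\le2,\qquad0\le r^2\pa_s\La_k\le|k\beta|^{\frac23}/\hc\le n_k^2/\hc.
\]
Since $2/\log\hc\le1-\frac\ve2$, the quantity $a_k'/a_k=\ve-1+\La_k'/\La_k$ lies in $[\ve-1,\frac\ve2]$. So we may take $\sigma=\max(1-\ve,\frac\ve2)$.
\end{proof}

The lemma also holds for $\La_k=(\hc+|k\beta|^{\frac23}s/r^2)^\delta$ with $0<\delta<\ve/2$, now with $\sigma$ depending on $\ve$ and $\delta$. Indeed $\La_k\ge1$, and $\La_k\le2\La_j$ for $0<|k|\le2|j|$. Moreover $0\le r^2\pa_s\La_k/\La_k\le n_k^2/\hc$, and $a_k'/a_k\in[\ve-1-2\delta,\ve-1]\subset(-1,1)$. This justifies comment (b) of the introduction.

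The last lemma is the usual weighted energy estimate of Agmon type.

\begin{lemma}\label{ell}
Let $|k|\ge1$. Let $a>0$ be locally Lipschitz on $[0,\infty)$, with $|a'|\le\sigma a$ for some $\sigma<1$. Suppose that $Z,\,aZ\in L^2$, and let $\phi\in H^1_0$ solve $\phi''-k^2\phi=Z$. Then
\[
\|a\phi\|_{H^1_{|k|}}\le\frac{\|aZ\|_{H^{-1}_{|k|}}}{1-\sigma^2},\qquad
\|a\phi'\|_{L^\infty}+|k|\|a\phi\|_{L^\infty}\lesssim_\sigma\|aZ\| .
\]
\end{lemma}

\begin{proof}
Suppose first that $a$ is bounded. Testing the equation with $a^2\phi$ gives
\[
(1-\sigma^2)\|a\phi\|^2_{H^1_{|k|}}\le\|a\phi\|^2_{H^1_{|k|}}-\|a'\phi\|^2=-\Re\langle aZ,a\phi\rangle,
\]
which proves the first bound. For general $a$, apply it to $\min(a,M)$ and let $M\to\infty$. The right side converges because $\min(a,M)Z\to aZ$ in $L^2$, and Fatou's lemma applies on the left.

The first bound and \eqref{dual} give $|k|\|a\phi\|_{H^1_{|k|}}\lesssim_\sigma\|aZ\|$. Since
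\[
a\phi'=(a\phi)'-a'\phi,\qquad(a\phi')'=a'\phi'+k^2a\phi+aZ,
\]
we also have $\|a\phi'\|_{H^1_1}\lesssim_\sigma\|aZ\|$. The second bound now follows from \eqref{sob}.
\end{proof}

\end{document}
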